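\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\let\leq\leqslant
\let\geq\geqslant

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title{A short proof of the Caro-Wei bounds for induced linear forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Caro-Wei theorem bounds the independence number of a graph from below by $\sum_v \frac1{d(v)+1}$. Joret and Petit (2024) determined all functions $f$ for which every graph has an induced linear forest on at least $\sum_v f(d(v))$ vertices: the maximal ones form a one-parameter family. Their proof rests on the ABC Lemma, which they establish by a long case analysis.

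We give a short and self-contained proof of their theorem, including its extension to forests of caterpillars of bounded degree. The idea is to change the weights in the ABC Lemma. The new weights still imply the theorem, and almost all of the case analysis disappears.
\end{abstract}

\maketitle

\section{Introduction}

We work throughout with finite simple graphs. We write $d_G(v)$ and $N_G(v)$ for the degree and the neighborhood of a vertex $v$ of $G$, omitting $G$ when no confusion can arise. A \emph{leaf} is a vertex of degree $1$.

The model for the results discussed here is the following classical bound.

\begin{theorem}[Caro~\cite{Caro} and Wei~\cite{Wei}]
The independence number of a graph $G$ is at least $\sum_{v\in V(G)}\frac1{d(v)+1}$.
\end{theorem}

Alon, Kahn, and Seymour~\cite{AKS} extended it to induced subgraphs of bounded degeneracy. Their result yields an induced forest on at least $\sum_v\frac2{d(v)+1}$ vertices in any graph without isolated vertices. Akbari, Amanihamedani, Mousavi, Nikpey, and Sheybani~\cite{Akbari} conjectured that when the minimum degree is at least $2$ this forest can be chosen \emph{linear}, meaning that its components are paths. Joret and Petit~\cite{JP} confirmed the conjecture by a short induction. They then solved the harder problem of finding all bounds of this type when leaves are allowed.

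To state their answer, let $\alpha_\CC(G)$ be the largest number of vertices in an induced subgraph of $G$ that lies in a given class $\CC$. For $f:\N\to[0,1]$, put $f(G):=\sum_{v\in V(G)}f(d(v))$. Call $f$ a \emph{lower bound} for $\alpha_\CC$ if $\alpha_\CC(G)\geq f(G)$ for all $G$. We say that $f'$ \emph{dominates} $f$ if $f'\geq f$ pointwise, and that a lower bound is \emph{extremal} if no other lower bound dominates it. Let $\LL$ be the class of linear forests.

\begin{theorem}[Joret and Petit~\cite{JP}]\label{thm:main}
For $0\leq\varepsilon\leq\frac16$, let
\[
f_\varepsilon(d):=\begin{cases}
1&\text{if }d=0\\
1-\varepsilon&\text{if }d=1\\
\frac23&\text{if }d=2\\
\min\left\{3\varepsilon,\frac2{d+1}\right\}&\text{if }d\geq3.
\end{cases}
\]
Each $f_\varepsilon$ is an extremal lower bound for $\alpha_\LL$, and each lower bound for $\alpha_\LL$ is dominated by some $f_\varepsilon$.
\end{theorem}

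The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}. The only earlier proof we know of is the one in~\cite{JP}. There, the leaves are set aside, and the other vertices are sorted into classes $A$, $B$, $C$ according to whether they can still accept two, one, or no neighbors in the forest. The \emph{ABC Lemma} assigns to each vertex a weight depending on its class and degree, and asserts that there is a suitable forest whose order is at least the total weight.

The natural way to prove such a statement is to delete a vertex whose weight is made up for by the \emph{gains} of its neighbors, that is, by the increase in their weights. Caro and Tuza~\cite{CT} used this method for induced subgraphs of bounded degree (see also~\cite[Section~2]{CH}). With the weights of~\cite{JP}, however, some vertices gain nothing when they lose a neighbor. Coping with them takes up most of a proof that runs through twenty claims.

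From~\cite{JP} we keep the reduction to three classes, the use of gains in a minimum counterexample, and the examples showing extremality. What is new is the choice of weights and the argument that it allows. We make two changes.
\begin{itemize}
\item A leaf in $A$ or $B$ gets weight $\frac79$ instead of $\frac56$. This leaves room to use the single formula $\frac4{3(d+1)}$ on $B$ for all degrees $d\geq2$.
\item A vertex of $C$ of degree $d\geq1$ gets weight $\frac2{3(d+2)}$. If a vertex of $C$ has the smallest gain, one computation shows that it can be either discarded or put in the forest.
\end{itemize}
All gains are now positive, and looking at a vertex of smallest gain reduces the problem at once to graphs of maximum degree at most $3$. There, after one local reduction, counting edges suffices. No result of~\cite{JP} is used.

Section~\ref{sec:linear} contains the edge count. In Section~\ref{sec:cat} we state the reweighted ABC Lemma and deduce Theorem~\ref{thm:main} from it, in the more general form for caterpillars given in~\cite{JP}. The lemma is proved in Section~\ref{sec:abc}.

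\section{Linear forests}\label{sec:linear}

We will need the following elementary bound. It is a weak form of the case $\varepsilon=\frac16$ of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:edges}
Every graph $G$ satisfies $\alpha_\LL(G)\geq|V(G)|-\frac13|E(G)|=\sum_{v\in V(G)}\big(1-\frac{d(v)}6\big)$.
\end{lemma}

\begin{proof}
As long as some vertex has degree at least $3$, delete it and charge to it the edges that disappear. The components that remain are paths and cycles. Delete one vertex from each cycle and charge to it the edges of that cycle. We are left with an induced linear forest. Each deleted vertex is charged at least three edges, and no edge is charged twice.
\end{proof}

\section{Caterpillars of bounded degree}\label{sec:cat}

A \emph{caterpillar} is a path, possibly a single vertex, with any number of pendant vertices attached. For $k\geq2$, let $\CC_k$ be the class of graphs of maximum degree at most $k$ whose components are caterpillars. Since $\CC_2=\LL$, Theorem~\ref{thm:main} is the case $k=2$ of the next statement.

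\begin{theorem}[Joret and Petit~\cite{JP}]\label{thm:cat}
Let $k\geq2$ be an integer. For $0\leq\varepsilon\leq\frac2{(k+1)(k+2)}$, let
\[
f_{k,\varepsilon}(d):=\begin{cases}
1&\text{if }d=0\\
1-\varepsilon&\text{if }d=1\\
\frac2{d+1}&\text{if }2\leq d\leq k\\
\min\left\{(k+1)\varepsilon,\frac2{d+1}\right\}&\text{if }d\geq k+1.
\end{cases}
\]
Each $f_{k,\varepsilon}$ is an extremal lower bound for $\alpha_{\CC_k}$, and each lower bound for $\alpha_{\CC_k}$ is dominated by some $f_{k,\varepsilon}$.
\end{theorem}

Suppose that the vertices of a graph are partitioned into three possibly empty sets $A,B,C$. A \emph{good forest} is an induced linear forest $F$ such that $d_F(v)\leq1$ for all $v\in V(F)\cap B$ and $d_F(v)=0$ for all $v\in V(F)\cap C$. The \emph{weight} of a vertex of degree $d$ is $g_A(d)$, $g_B(d)$, or $g_C(d)$, according to its class, where
\[
g_A(d):=\begin{cases}1&\text{if }d=0\\ \frac79&\text{if }d=1\\ \frac2{d+1}&\text{if }d\geq2,\end{cases}
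\quad
g_B(d):=\begin{cases}1&\text{if }d=0\\ \frac79&\text{if }d=1\\ \frac4{3(d+1)}&\text{if }d\geq2,\end{cases}
\quad
g_C(d):=\begin{cases}1&\text{if }d=0\\ \frac2{3(d+2)}&\text{if }d\geq1.\end{cases}
\]
All three functions are decreasing. We write $g(G)$ for the total weight of the vertices of $G$.

\begin{lemma}[Reweighted ABC Lemma]\label{lem:abc}
For every graph $G$ and every partition $(A,B,C)$ of $V(G)$, there is a good forest with at least $g(G)$ vertices.
\end{lemma}

These weights are not comparable with those of~\cite{JP}. For instance, ours are smaller for leaves in $A$ and larger for vertices of degree $2$ in $B$. So Lemma~\ref{lem:abc} is a substitute for the original ABC Lemma rather than a restatement of it. We first check that it is strong enough.

\begin{proof}[Proof of Theorem~\ref{thm:cat} assuming Lemma~\ref{lem:abc}]
We begin by showing that $f:=f_{k,\varepsilon}$ is a lower bound. Let $G$ be a graph and $L$ its set of leaves. For $v\notin L$, let $\ell(v):=|N_G(v)\cap L|$. Let $A$, $B$, $C$ consist of the vertices $v\notin L$ with $\ell(v)\leq k-2$, $\ell(v)=k-1$, $\ell(v)=k$, respectively, and let $H:=G[A\cup B\cup C]$. For $v\in V(H)$, let $w(v)$ be the weight of $v$ in $H$. For the other vertices $v\notin L$, which are those with $\ell(v)\geq k+1$, let $w(v):=0$.

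Lemma~\ref{lem:abc} gives a good forest $F$ of $H$ with at least $\sum_{v\notin L}w(v)$ vertices. Each $v\in V(F)$ has $d_F(v)+\ell(v)\leq k$, so $G[V(F)\cup L]\in\CC_k$. We claim that
\begin{equation}\label{eq:local}
w(v)\geq f(d_G(v))-\ell(v)\varepsilon\qquad\text{for all }v\notin L.
\end{equation}
Fix $v\notin L$ and write $d:=d_G(v)$.

\textbf{Case 1: $d\leq k$.} Then $v\in V(H)$ and $f(d)=g_A(d)$. If $v\in A$, then $w(v)\geq g_A(d)=f(d)$. Otherwise $d\geq2$, and either $v\in B$ and $d_H(v)\leq1$, or $v\in C$ and $d_H(v)=0$. Hence $w(v)\geq\frac79>\frac23\geq f(d)$.

\textbf{Case 2: $d\geq k+1$.} Since $\varepsilon\geq\frac{f(d)}{k+1}$, the right-hand side of~\eqref{eq:local} is at most $\frac{k+1-\ell(v)}{k+1}f(d)$. This settles the case $\ell(v)\geq k+1$. As $f(d)\leq\frac2{d+1}$ and $k\geq 2$, the same quantity is at most
\[
\tfrac2{d+1}=g_A(d)\ \text{ if }v\in A,\qquad
\tfrac4{3(d+1)}=g_B(d)\ \text{ if }v\in B,\qquad
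\tfrac2{3(d+1)}=g_C(d-1)\ \text{ if }v\in C.
\]
Each of these is at most $w(v)$, because $d_H(v)\leq d$, and $d_H(v)\leq d-1$ if $v\in C$.

This proves~\eqref{eq:local}. Summing it and using $\sum_{v\notin L}\ell(v)\leq|L|$, we obtain
\[
\alpha_{\CC_k}(G)\geq|L|+\sum_{v\notin L}w(v)\geq(1-\varepsilon)|L|+\sum_{v\notin L}f(d_G(v))=f(G).
\]

Next, let $\varphi$ be any lower bound for $\alpha_{\CC_k}$. We test it on the graphs used in~\cite{JP}. The complete graph $K_{d+1}$ shows that $\varphi(d)\leq\frac2{d+1}$ for $d\geq2$. For $d\geq k+1$, attach $k+1$ leaves to each vertex of $K_{d-k}$, so that the vertices of the clique have degree $d$. An induced subgraph of maximum degree at most $k$ cannot contain a vertex of the clique together with all its leaves. Hence $\varphi(d)+(k+1)\varphi(1)\leq k+1$. Now let
\[
\varepsilon':=\min\Big\{1-\varphi(1),\ \tfrac2{(k+1)(k+2)}\Big\}.
\]
Then $\varphi(1)\leq1-\varepsilon'$. For $d\geq k+1$, we have both $\varphi(d)\leq(k+1)(1-\varphi(1))$ and $\varphi(d)\leq\frac2{k+2}$, so $\varphi(d)\leq(k+1)\varepsilon'$. Thus $f_{k,\varepsilon'}$ dominates $\varphi$.

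Finally, if this lower bound $\varphi$ dominates $f_{k,\varepsilon}$, then $f_{k,\varepsilon}\leq\varphi\leq f_{k,\varepsilon'}$. Evaluating at $1$ gives $\varepsilon'\leq\varepsilon$, and evaluating at $k+1$ gives $\varepsilon\leq\varepsilon'$. Therefore $\varphi=f_{k,\varepsilon}$, and $f_{k,\varepsilon}$ is extremal.
\end{proof}

Note that $w(v)$ does not depend on $\varepsilon$, so~\eqref{eq:local} may be applied with a different $\varepsilon$ at each vertex. Taking $\varepsilon=0$ when $d_G(v)\leq k$ and $\varepsilon=\frac2{(k+1)(d_G(v)+1)}$ otherwise gives the refined bound of~\cite{JP}, in which the contribution of a leaf depends on the degree of its neighbor.

\section{Proof of the reweighted ABC Lemma}\label{sec:abc}

\begin{proof}[Proof of Lemma~\ref{lem:abc}]
Consider a counterexample $G$, $(A,B,C)$ with as few vertices as possible. Let $w(v)$ be the weight of $v$ in $G$, and let $A_i,B_i,C_i$ be the sets of vertices of degree $i$ in $A,B,C$. Induced subgraphs of $G$ inherit the partition, and their weights are computed from their own degrees. For $X\subseteq V(G)$, let $\lambda(X):=g(G)-g(G-X)$ be the weight lost by deleting $X$.

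Minimality is used only through the following observation, which corresponds to Claims~1 and~2 of~\cite{JP}.

\begin{claim}\label{cl:min}
If $X\neq\varnothing$, then $\lambda(X)>0$. If moreover some $v\in X$ can be added to every good forest of $G-X$ to give a good forest of $G$, then $\lambda(X)>1$.
\end{claim}

\begin{proof}
By minimality, $G-X$ has a good forest with at least $g(G)-\lambda(X)$ vertices. It is also a good forest of $G$, and all good forests of $G$ have fewer than $g(G)$ vertices.
\end{proof}

In particular $G$ has no isolated vertex $v$, since it would have $\lambda(\{v\})=1$. The \emph{gain} $\gamma(v)$ of a vertex $v$ is the amount by which its weight grows when its degree drops by one; see Table~\ref{tab:gains}. Claim~\ref{cl:min} with $X=\{v\}$ reads
\begin{equation}\label{eq:gain}
w(v)>\sum_{u\in N(v)}\gamma(u)\qquad\text{for all }v\in V(G).
\end{equation}

\begin{table}[ht]
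\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c}
 & $A$ & $B$ & $C$\\ \hline
$d=1$ & $\mathbf{\frac29}$ & $\mathbf{\frac29}$ & $\mathbf{\frac79}$\\
$d=2$ & $\mathbf{\frac19}$ & $\mathbf{\frac13}$ & $\frac1{18}$\\
$d\geq3$ & $\frac2{d(d+1)}$ & $\frac4{3d(d+1)}$ & $\frac2{3(d+1)(d+2)}$
\end{tabular}
\medskip
\caption{Gains by class and degree. Bold entries belong to special vertices.}
\label{tab:gains}
\end{table}

Call a vertex \emph{special} if it lies in $A_1\cup B_1\cup C_1\cup A_2\cup B_2$, and \emph{ordinary} otherwise. We record three facts.
\begin{itemize}
\item[(a)] Special vertices have gain at least $\frac19$.
\item[(b)] An ordinary vertex $v$ of degree $d$ has $\gamma(v)\leq\frac2{d(d+1)}$. Its weight is $d\gamma(v)$ if $v\in A\cup B$, and $(d+1)\gamma(v)$ if $v\in C$.
\item[(c)] If a vertex $z$ loses $j$ neighbors, its weight grows by at least $j\min\{\gamma(z),\frac19\}$.
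\end{itemize}
The first two are read off from the formulas. The third holds because the bold entries of the table are at least $\frac19$, while the other entries of each column decrease with $d$.

\begin{claim}\label{cl:ordinary}
Every ordinary vertex lies in $A_3$.
\end{claim}

\begin{proof}
Ordinary vertices outside $A_3$ have gain at most $\frac19$. Suppose that there is one. Let $v$ be an ordinary vertex of smallest gain, and put $p:=\gamma(v)$ and $d:=d(v)$. Then $p\leq\frac19$, so by~(a) every vertex of $G$ has gain at least $p$. Now~\eqref{eq:gain} gives $w(v)>dp$, which by~(b) forces $v\in C$. Hence $d\geq2$,
\[
p=\frac2{3(d+1)(d+2)}\leq\frac1{18},\qquad\text{and}\qquad w(v)=(d+1)p.
\]
We can therefore rewrite~\eqref{eq:gain} as
\begin{equation}\label{eq:excess}
\sum_{u\in N(v)}\big(\gamma(u)-p\big)<p,
\end{equation}
where all terms of the sum are nonnegative.

Let $u\in N(v)$. By~\eqref{eq:excess} we have $\gamma(u)<2p\leq\frac19$. So $u$ is ordinary, and $w(u)\leq(d(u)+1)\gamma(u)$ by~(b). Also $d(u)\leq2d+1$, as otherwise~(b) would give $\gamma(u)\leq\frac2{(2d+2)(2d+3)}<p$.

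Let $X:=N(v)\cup\{v\}$. Each $u\in N(v)$ has at most $d$ neighbors in $X$, and thus at least $d(u)-d$ neighbors outside $X$. By~(c), deleting $X$ raises the weight of the remaining vertices by at least $p$ for each edge leaving $X$. Using~\eqref{eq:excess} in the third line, we get
\begin{align*}
\lambda(X)&\leq w(v)+\sum_{u\in N(v)}\Big((d(u)+1)\gamma(u)-(d(u)-d)p\Big)\\
&=(d+1)^2p+\sum_{u\in N(v)}(d(u)+1)\big(\gamma(u)-p\big)\\
&\leq(d+1)^2p+(2d+2)p\\
&=\frac{2(d+3)}{3(d+2)}<1.
\end{align*}
But $v$ can be added to any good forest of $G-X$ as an isolated vertex, contradicting Claim~\ref{cl:min}.
\end{proof}

Thus every vertex is special or lies in $A_3$, and all gains are at least $\frac19$.

\begin{claim}\label{cl:special}
$C_1=B_2=\varnothing$.
\end{claim}

\begin{proof}
A vertex of $C_1$ has gain $\frac79$, while its neighbor has weight at most $\frac79$. This contradicts~\eqref{eq:gain}, so $C_1=\varnothing$.

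Suppose that $v\in B_2$. Since $\gamma(v)=\frac13$, each neighbor $u$ of $v$ has $w(u)>\frac13+\frac{d(u)-1}9$ by~\eqref{eq:gain}. This fails for $u\in A_3$, where $w(u)=\frac12$, and for $u\in B_2$, where $w(u)=\frac49$. So both neighbors of $v$ lie in $A_1\cup B_1\cup A_2$. They are not both leaves, again by~\eqref{eq:gain}, since $w(v)=\frac49=\frac29+\frac29$. Hence $N(v)=\{x,y\}$ with $x\in A_2$. For $X:=\{v,x\}$ we have
\[
\lambda(X)\leq w(v)+w(x)-\gamma(y)\leq\tfrac49+\tfrac23-\tfrac19=1.
\]
On the other hand, $v$ can be added to any good forest of $G-X$. Indeed, its only possible neighbor there is $y$, so $v$ gets degree at most $1$ and creates no cycle. The constraint at $y$ cannot be violated, because $y\in A_1\cup B_1\cup A_2$. This contradicts Claim~\ref{cl:min}.
\end{proof}

By Claims~\ref{cl:ordinary} and~\ref{cl:special}, $V(G)=A_1\cup B_1\cup A_2\cup A_3$. Consequently every induced linear forest of $G$ is good. Vertices of degree $1$, $2$, $3$ have weight $\frac79$, $\frac23$, $\frac12$, respectively, so $w(v)\leq1-\frac{d(v)}6$ for all $v$. Lemma~\ref{lem:edges} now provides a good forest with at least $g(G)$ vertices, and $G$ is not a counterexample after all.
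\end{proof}

\end{document}
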